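\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[matrix,arrow,curve]{xy}
\newcommand{\La}{\Lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\bb}{\mathbf b}
\newcommand{\bd}{\mathbf d}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{expl}[thm]{Example}
\begin{document}

\title{Algebras of period four which are not strictly wild}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weakly symmetric algebras with at least $70$ simple modules, all of period four. We prove that if such an algebra is not strictly wild, then either its Gabriel quiver is symmetric, or the algebra is tame and its quiver comes from a triangulation. In both cases every $1$-regular vertex lies in one of three blocks. For this number of simple modules, this extends a theorem of Erdmann, Hajduk and Skowyrski from tame algebras with biregular quiver to algebras which are not strictly wild and have arbitrary quiver. We also show that their theorem fails for strictly wild algebras.
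\end{abstract}

\maketitle

\section{Introduction}

Algebras are assumed to be basic, connected and finite-dimensional over an algebraically closed field $K$ of any characteristic. Modules are finitely generated right modules.

By Drozd's theorem, an algebra $\La$ is tame or wild. In the second case there is a representation embedding of the finite-dimensional $K\langle x,y\rangle$-modules into $\operatorname{mod}\La$. If this embedding can be chosen full, $\La$ is called \emph{strictly wild}. Many wild algebras, for instance all local ones, are not strictly wild.

We say that $\La$ has \emph{period four} if it is weakly symmetric and $\Omega^4S\cong S$ for every simple module $S$. The representation-infinite tame symmetric algebras of this kind are the algebras of \emph{generalized quaternion type}. The principal examples are the weighted surface algebras \cite{WSA}. Their \emph{triangulation quivers} are glued from the blocks
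$$\mathrm{I}:\qquad\xymatrix{\circ\ar@(lu,ld)[]}\qquad\quad
\mathrm{II}:\qquad\xymatrix{\bullet\ar@(lu,ld)[]\ar@<.4ex>[r]&\circ\ar@<.4ex>[l]}\qquad\quad
\mathrm{III}:\ \xymatrix@C=.5cm{\circ\ar[r]&\circ\ar[r]&\circ\ar@/^10pt/[ll]}$$
by identifying each white vertex with exactly one white vertex of another block.

Erdmann and Skowro\'nski \cite{AGQT} classified the algebras of generalized quaternion type whose quiver is $2$-regular and has at least three vertices. Erdmann, Hajduk and Skowyrski \cite{EHS} considered \emph{biregular} quivers, in which each vertex is $1$-regular or $2$-regular. They proved that every $1$-regular vertex then lies in a block V1 or V2 below, where all arrows at the black vertices are shown.
$$\mathrm{V1}:\ \xymatrix{\bullet\ar@<.4ex>[r]&\circ\ar@<.4ex>[l]}\qquad
\mathrm{V2}:\ \vcenter{\xymatrix@R=.2cm@C=.5cm{&\bullet\ar[rd]&\\ \circ\ar[ru]&&\circ\ar[ld]\\ &\bullet\ar[lu]&}}\qquad
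\mathrm{V2}':\ \vcenter{\xymatrix@R=.2cm@C=.5cm{&\bullet\ar[rd]&\\ \circ\ar[ru]\ar[rd]&&\circ\\ &\bullet\ar[ru]&}}$$
Their proof finds wild subcategories in Galois coverings, which does not give strict wildness.

We drop biregularity and exclude only the strictly wild algebras. Call a quiver \emph{symmetric} if it has as many arrows $u\to v$ as arrows $v\to u$, for all $u,v$.

\begin{mainthm}
Let $\La$ be an algebra of period four with at least $70$ simple modules and with Gabriel quiver $Q$. Assume that $\La$ is not strictly wild.
\begin{enumerate}
\item[(i)] Every $1$-regular vertex of $Q$ is a black vertex of a block $\mathrm{V1}$, $\mathrm{V2}$ or $\mathrm{V2}'$. If $Q$ is biregular, then $\mathrm{V2}'$ does not occur.
\item[(ii)] If $Q$ is not symmetric, then $\La$ is tame, and $Q$ is obtained from a triangulation quiver by some operations of the following kinds:
\begin{enumerate}
\item[(a)] deleting the loop of a block $\mathrm{II}$;
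\item[(b)] deleting a $2$-cycle formed by arrows of two blocks $\mathrm{III}$;
\item[(c)] deleting the three arrows of a block $\mathrm{II}$ and making its black vertex a copy of its white vertex, with the same predecessors and successors.
\end{enumerate}
\end{enumerate}
\end{mainthm}

Thus, for non-symmetric quivers of this size, tameness becomes a conclusion: a wild algebra of period four is strictly wild.

The assumption on the representation type cannot be removed. Example \ref{ex} gives arbitrarily large symmetric algebras of period four with biregular quiver for which (i) fails. It also shows that symmetric quivers must be excluded in (ii). The bound $70$ comes from the counting in Lemma \ref{ball}. We do not know the best bound, and below $70$ we do not recover the theorem of \cite{EHS}.

The proof uses mutation and the classification of mutation-finite diagrams. This strategy was used for Jacobian algebras of non-degenerate potentials by Gei\ss, Labardini-Fragoso and Schr\"oer \cite{GLS}, and by Haerizadeh and Yurikusa \cite{HY}. Here no potential is given, and the main work is to control loops and $2$-cycles. The matrix $B$ used below is Skowyrski's periodicity shadow \cite{Sk}. Quivers with doubled vertices, as in (c), occur in \cite{SS}.

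Section \ref{s2} fixes notation, and Section \ref{s3} treats mutation of algebras of period four. Section \ref{s4} excludes certain subquivers. The key proposition, on $2$-cycles, is in Section \ref{s5}. The Main Theorem is proved in Section \ref{s6}.

\section{Basic notions}\label{s2}

Let $\La=KQ/I$ have radical $J$ and $n\geq2$ vertices. We write $e_u,P_u,S_u$ for the idempotent, the projective and the simple module at $u$, and $\hom$, $\ext$ for the dimensions of $\Hom$, $\Ext$. Let $a_{uv}=\ext^1(S_u,S_v)$ be the number of arrows $u\to v$, and put
$$b_{uv}=a_{uv}-a_{vu},\qquad B=(b_{uv}).$$
We also regard $B$ as a bilinear form on dimension vectors, and write $\bb_v$ for its $v$-th column. A vertex $v$ is \emph{neutral} if $\bb_v=0$, and \emph{active} otherwise. Let $H$ be the quiver with $\max(b_{uv},0)$ arrows $u\to v$. A $2$-cycle always has two distinct vertices.

Let $\theta$ be a rational linear form on dimension vectors. A representation $X$ with $\theta(X)=0$ is \emph{$\theta$-stable} (\emph{$\theta$-semistable}) if $\theta(Y)<0$ (respectively $\theta(Y)\leq0$) for all $0\neq Y\subsetneq X$. We say that $\La$ has \emph{bounded moduli} if there is a $c$ such that all moduli spaces of stable $\La$-modules \cite{King} have dimension at most $c$. The moduli spaces of semistable modules of dimension vector $\bd$ then have dimension at most $c|\bd|$, where $|\bd|$ is the sum of the coordinates.

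We use two standard constructions.

(S1) Let $\Delta$ be a connected wild acyclic quiver with Euler form $\langle-,-\rangle$. Choose $\bd$ in the interior of the fundamental region and invariant under $\operatorname{Aut}\Delta$. For $\theta=\langle\bd,-\rangle-\langle-,\bd\rangle$, the stable representations of dimension vector $m\bd$ depend on $1-m^2\langle\bd,\bd\rangle$ parameters \cite{Sch}. This grows quadratically with $m$.

(S2) Let $X_0,\dots,X_m$ be pairwise non-isomorphic $\theta$-stable modules, and fix a non-zero class in each $\Ext^1(X_0,X_j)$, $j\geq1$. A representation $(V_0\to V_j)_j$ of the star with $m$ leaves defines an extension of $V_0\otimes X_0$ by $\bigoplus V_j\otimes X_j$. This functor is exact and fully faithful. The submodules with $\theta=0$ correspond to the subrepresentations.

The next lemma allows us to perturb relations. Let $F$ be an algebraic closure of $K(t_1,t_2)$.

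\begin{lemma}\label{spec}
Let $\La$ have bounded moduli, with bound $c$, and let $\rho_1,\dots,\rho_r$ be relations whose nilpotent solutions are the $\La$-modules. Let $\rho_j(t)\in K[t_1,t_2]Q$ satisfy $\rho_j(0)=\rho_j$. Consider the $\theta$-stable representations of $Q$ over $F$ which satisfy all $\rho_j(t)$, and whose composition factors are the $S_u$ and possibly the one-dimensional representation in which a fixed loop acts by $t_2$ and all other arrows by $0$. Those of dimension vector $\bd$ depend on at most $c|\bd|$ parameters.
\end{lemma}

\begin{proof}
Fix the multiplicities of the composition factors. They define a morphism from $\mathbb A^2$ to the variety of semisimple representations of $Q$. The moduli space of semistable representations of $Q$ is projective over this variety \cite{King}. In its pullback to $\mathbb A^2$, the equations $\rho_j(t)=0$ define a closed subset, which is projective over $\mathbb A^2$. Its fibre over $0$ parametrizes semistable $\La$-modules, so it has dimension at most $c|\bd|$. By semicontinuity, so does the generic fibre.
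\end{proof}

A quiver without loops and $2$-cycles is of \emph{finite type} if its components are mutation equivalent to Dynkin quivers. It is \emph{critical} if it is not of finite type, but all its proper full subquivers are. Double arrows, non-oriented chordless cycles and Euclidean trees are critical.

\begin{thm}[{\cite[Section 4]{BRS}}]\label{brs}
Every critical quiver without triple arrows arises from the quiver of a tame concealed algebra by adding an arrow $v\to u$ for each minimal relation from $u$ to $v$.
\end{thm}

We write $\delta$ for the primitive positive radical vector of the Tits form of that algebra. The homogeneous simple regular modules have dimension vector $\delta$. They are stable for the defect, since their proper submodules are preprojective.

\section{Algebras of period four}\label{s3}

Let $\La$ have period four. Since $\Omega^2S_u\cong\Omega^{-2}S_u$, there is an exact sequence
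$$0\to S_u\to P_u\to\bigoplus_vP_v^{a_{vu}}\to\bigoplus_vP_v^{a_{uv}}\to P_u\to S_u\to0.$$
So there are exactly $a_{vu}$ minimal relations from $u$ to $v$, and
\begin{equation}\label{pos}
\sum_vb_{uv}\dim P_v=0\qquad\text{for all }u.
\end{equation}
In particular, an active vertex is neither a source nor a sink of $H$.

By \cite[Theorem 1.4]{GSS}, the fourth syzygy of the bimodule $\La$ is a twist of $\La$ by an automorphism $\sigma$ fixing the simple modules. Tensoring the minimal bimodule resolution with a module $X$ gives an exact sequence
$$0\to X_\sigma\to F_3\to F_2\to F_1\to F_0\to X\to0.$$
Here $F_j$ is the sum of the $j$-th terms of the resolutions of the composition factors of $X$. Put $X^*=\nu X_\sigma$, where $\nu$ is the Nakayama functor. This is again a twist of $X$ by an automorphism fixing the simple modules. As $D\Hom(F_j,Y)\cong\Hom(Y,\nu F_j)$, the four-term complex $\Hom(F_\bullet,Y)$ has cohomology
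$$\Hom(X,Y),\quad\Ext^1(X,Y),\quad\Ext^2(X,Y)\cong D\Ext^1(Y,X^*),\quad D\Hom(Y,X^*).$$
Its Euler characteristic gives
\begin{equation}\label{euler}
B(X,Y)=\ext^1(X,Y)-\hom(X,Y)-\ext^1(Y,X^*)+\hom(Y,X^*).
\end{equation}

The proof of the next lemma adapts an argument of Bridgeland and Maciocia \cite{BM}.

\begin{lemma}\label{three}
If $\La$ is not strictly wild, then it has bounded moduli.
\end{lemma}

\begin{proof}
Suppose that a moduli space of stable modules has dimension at least $4$. Choose a smooth $4$-dimensional subvariety $V$ of the stable locus which meets each orbit in a finite set, and fix $X\in V$. The complexes $\Hom(F_\bullet,Y)$, $Y\in V$, form a complex of free $\mathcal O_V$-modules of length $3$, which is not exact at $X$. Over a regular local ring of dimension $4$, such a complex cannot have non-zero homology of finite length, by the acyclicity lemma and the Auslander--Buchsbaum formula. So $\Hom(F_\bullet,Y)$ is not exact for infinitely many $Y$.

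If $Y\not\cong X,X^*$, both $\Hom$ terms vanish. Since $B(X,Y)=0$, formula \eqref{euler} then gives $\Ext^1(X,Y)\neq0$. By (S2), the representations of the star with five leaves embed fully and exactly in $\operatorname{mod}\La$. Hence $\La$ is strictly wild.
\end{proof}

Fix a vertex $k$, and put $e=1-e_k$, $L=\La/\La e\La$ and $d_k=\dim L$. Thus $d_k=1$ if and only if there is no loop at $k$. For $u\neq k$, let $E_u$ be the largest quotient of $P_u$ whose radical is an $L$-module, and let $r_u$ be the length of this radical. The radical has $a_{uk}$ generators and at most $a_{ku}$ relations over $L$. So
$$r_u>0\iff a_{uk}>0,\qquad\text{and}\qquad r_u=d_ka_{uk}\ \text{ if }a_{ku}=0\text{ or }d_k=1.$$

Let $P_k\to P^-$ be the minimal left $\operatorname{add}(e\La)$-approximation, placed in degrees $-1,0$. Then $T=e\La\oplus(P_k\to P^-)$ is a tilting complex, and the \emph{mutation} $\La'=\mu_k\La=\End T$ is weakly symmetric. Under the derived equivalence, $\operatorname{mod}\La'$ is the heart generated by $S_k[1]$ and the modules $X$ with $\Hom(X,S_k)=0$. Its simple objects are $S_k[1]$ and the $E_u$; see \cite{Du,KY}. We mark the data of $\La'$ by a prime.

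\begin{prop}\label{mut}
Let $k,u,v$ be distinct vertices.
\begin{enumerate}
\item[(a)] $\La'$ has period four. If $\La$ has bounded moduli, so does $\La'$.
\item[(b)] $b'_{uk}=-b_{uk}$ and $b'_{uv}=b_{uv}+r_ub_{kv}+r_vb_{uk}$.
\item[(c)] $a'_{ku}=\hom(S_k,E_u)$. If $a_{vk}=0$, then $a'_{uv}\geq a_{uv}$. If $v$ is adjacent to neither $u$ nor $k$ in $Q$, the same holds in $Q'$.
\item[(d)] $d'_k=d_k$, and $d'_u=d_u$ unless $u$ and $k$ are joined by a $2$-cycle.
\end{enumerate}
\end{prop}

\begin{proof}
The modules $E_u$, $S_k$ and $L$ are invariant under all twists fixing the simple modules. Hence they are fixed by $\Omega^4$ and by $X\mapsto X^*$. The derived equivalence induces a stable equivalence \cite{Ri}, so $\La'$ has period four. Further,
$$a'_{uv}=\ext^1(E_u,E_v),\qquad a'_{ku}=\hom(S_k,E_u),\qquad a'_{uk}=\ext^2(E_u,S_k)=\ext^1(S_k,E_u).$$
Now (b) follows from \eqref{euler}, because $\Hom(E_u,E_v)$, $\Hom(E_u,S_k)$ and $\Ext^1(E_u,S_k)$ vanish. Part (c) follows too, as $\Ext^1(S_u,S_v)$ embeds in $\Ext^1(E_u,S_v)$.

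Let $\La''$ be the dual mutation, defined by the minimal right approximation $P^+\to P_k$. We compare it with $\La'$. The space $\Ext^2_L(S_k,L)$ embeds in $\Ext^2_\La(S_k,L)\cong D\Ext^1_\La(L,S_k)=0$. So the local algebra $L$ has finite self-injective dimension, and is therefore self-injective. The largest $L$-submodule of $P_k$ is thus isomorphic to $L$, and
$$U:=\operatorname{Coker}(P_k\to P^-)\cong\Omega^{-2}L\cong\Omega^2L\cong\operatorname{Ker}(P^+\to P_k).$$
Taking $H^0$ maps both $\La'$ and $\La''$ onto $\End(e\La\oplus U)$. As $e\La$ is projective and injective, the kernels lie in $e_k\La'e_k$ and $e_k\La''e_k$. In particular, $d'_u=d''_u$.

The number $d_u$ depends only on the extension closure of $S_u$ in the derived category. So $d'_k=d_k$, and $d'_u=d_u$ if $a_{uk}=0$. Dually, $d''_u=d_u$ if $a_{ku}=0$. This proves (d).

Finally, consider the non-simple $\theta$-stable $\La'$-modules $X$ of a fixed dimension vector. After a small change of $\theta$ we may assume $\theta(S_k[1])\neq0$.

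If $\theta(S_k[1])>0$, then $S_k[1]$ is not a subobject of $X$, so $X$ is a $\La$-module. For a submodule $0\neq Y\subsetneq X$, the module $Ye\La$ is a subobject of $X$ in the heart. Hence $\theta(Y)\leq\theta(Ye\La)\leq0$, and one of the inequalities is strict. So $X$ is a stable $\La$-module.

If $\theta(S_k[1])<0$, then $X=Xe\La'$, so $X$ is annihilated by every ideal contained in $e_k\La'e_k$. Thus $X$ is a stable $\La''$-module, and the dual argument turns it into a stable $\La$-module.

Both constructions work in families and preserve non-isomorphism. This completes (a).
\end{proof}

\section{Preparatory results}\label{s4}

In this section and the next we assume that
\begin{center}
$(*)$\quad $\La$ has period four and bounded moduli, $n\geq70$, and $B\neq0$.
\end{center}
These conditions pass to $\La^{\mathrm{op}}$ and to all mutations. So each statement, once proved, applies to all of these algebras.

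Let $\Delta$ be a connected acyclic subquiver of $Q$, not necessarily full. Suppose that $a_{vu}=0$ whenever $\Delta$ has a path of length at least $2$ from $u$ to $v$. Then $K\Delta$ is a quotient of $\La$, so $\Delta$ is Dynkin or Euclidean by (S1). We call such a subquiver \emph{free}. Subquivers consisting of sources and sinks are free. Hence $a_{uv}\leq2$ for $u\neq v$, and each vertex has at most eight neighbours.

A \emph{completion} $H^*$ of $H$ is a connected quiver obtained by adding to $H$ some arrows from $2$-cycles of $Q$, so that each added arrow is a cut edge of $H^*$. Completions exist because $Q$ is connected. We write $(b^*_{uv})$ for the skew-symmetric matrix of $H^*$.

The equation in (a) below is an analogue of the condition on coefficients in \cite{FT}.

\begin{lemma}\label{flux}
Let $H^*$ be a completion.
\begin{enumerate}
\item[(a)] If $R$ is a critical full subquiver of $H^*$ and $w\notin R$, then $\sum_{u\in R}b^*_{wu}\delta_u=0$. In particular, $w$ is not adjacent in $H^*$ to exactly one vertex of $R$.
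\item[(b)] Let $\Delta$ be a full subtree of $H^*$, and let $k$ be a source or a sink of $\Delta$ which meets no added arrow of $\Delta$. If $Q$ has a loop at $k$, then the quiver $\wt\Delta$ obtained from $\Delta$ by doubling $k$ is not wild.
\end{enumerate}
\end{lemma}

\begin{proof}
We first describe a perturbation which cancels $2$-cycles. Take a set of vertices, totally ordered so that the added arrows go forward. Consider representations supported on this set in which only forward arrows act. For $u<v$ there are $a_{uv}$ arrows and $a_{vu}$ relations from $u$ to $v$.

If $u,v$ are not joined by an added arrow, choose $\min(a_{uv},a_{vu})$ of these relations and as many arrows $u\to v$. To each chosen relation add $t_1$ times its own arrow. Over $K(t_1)$, by induction on the distance in the order, the new equations express the chosen arrows through the others. There remain $b_{uv}$ arrows if $b_{uv}\geq0$, and $-b_{uv}$ relations otherwise.

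If $u,v$ are joined by an added arrow, keep this arrow and let those parallel to it act as zero. The relations from $u$ to $v$ become combinations of paths of length at least $2$ in the remaining arrows. They vanish, since the added arrow is a cut edge.

So we are left with the forward arrows of $H^*$, and one relation for each backward arrow.

(a) Suppose that the sum is non-zero. Passing to $\La^{\mathrm{op}}$, we may assume it is positive. Let $A$ be the tame concealed algebra attached to $R$ by Theorem \ref{brs}. Order $R$ so that the arrows of $A$ go forward, put $w$ first, and perturb as above. Add to each remaining relation $\rho$ on $R$ the corresponding relation $\rho_A$ of $A$, multiplied by $t_2$. With $\lambda=t_2^{-1}$, the equations become $\rho_A+\lambda\rho=0$.

Consider their solutions $(X,\lambda)$ with $X$ of dimension vector $\delta$ and stable for the defect. The Tits form vanishes on $\delta$, so each component of this variety has dimension at least $\dim\mathrm{GL}(\delta)+1$. The fibre over $\lambda=0$ is non-empty, and has dimension at most $\dim\mathrm{GL}(\delta)$ because $A$ is tame. Hence the generic fibre has dimension at least $\dim\mathrm{GL}(\delta)$. It therefore contains infinitely many non-isomorphic stable representations $X_1,X_2,\dots$ over $F$.

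Counting arrows and relations at $w$ gives $\ext^1(S_w,X_j)\geq\sum_ub^*_{wu}\delta_u>0$ over the perturbed algebra. Extend the defect by $\theta(S_w)=0$. Apply (S2) with $X_0=S_w$, $m=2l+1$, $\dim V_0=l$ and $\dim V_j=1$. The general modules so obtained are stable for $N\theta+\theta'$, where $N\gg0$, $\theta'(S_w)=m$ and $\theta'(\delta)=-l$. They correspond to configurations of $m$ points in $\mathbb P^{l-1}$, so they depend on $l(l-1)$ parameters. Their length is linear in $l$, which contradicts Lemma \ref{spec}.

(b) We may assume that $k$ is a sink. Order $\Delta$ along its arrows, with $k$ last. This time let one loop $\varepsilon$ at $k$ also act, diagonally with eigenvalues $0$ and $t_2$. A relation $\rho$ from $k$ to $k$ then acts as a polynomial $\bar\rho(\varepsilon)\in\varepsilon^2K[\varepsilon]$. Replace it by $\rho-t_2^{-1}\bar\rho(t_2)\varepsilon$, which acts as zero.

Each arrow or relation ending at $k$ splits into two, one for each eigenspace. These relations may acquire linear terms with coefficients in $K[t_2]$. As $t_1$ is independent of $t_2$, the cancellation above still works. It leaves the arrows of $\wt\Delta$ and no relations. Submodules and isomorphisms respect the eigenspaces, and the weight in (S1) takes the same value on the two copies of $k$. So if $\wt\Delta$ were wild, (S1) would contradict Lemma \ref{spec}.
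\end{proof}

\begin{lemma}\label{even}
If all entries of $\bb_v$ are even, then $v$ is neutral.
\end{lemma}

\begin{proof}
Otherwise $|b_{uv}|=2$ for some $u$. Some third vertex $w$ is adjacent to $u$ or $v$ in $H^*$, and $b^*_{wu}=-b^*_{wv}$ by Lemma \ref{flux}(a). These arrows lie on a triangle, so they belong to $H$, and hence are double. For any further vertex $y$, the same lemma shows that any two of $b^*_{yu},b^*_{yv},b^*_{yw}$ have sum zero. So all three vanish, and $H^*$ is not connected.
\end{proof}

The use of $E_6$ and of the form $B$ modulo $2$ in the next proof follows Seven \cite{Se}.

\begin{lemma}\label{twin}
Suppose that $H^*$ has a full subtree of type $D_5$ whose short arms end at $v$ and $v'$ and are arrows of $H$. Then $\bb_v\equiv\bb_{v'}\pmod2$, and no added arrow meets $v$ or $v'$.
\end{lemma}

\begin{proof}
First, $H^*$ has no full subquiver of mutation type $E_6$. Otherwise, enlarge it to a maximal connected full subquiver $D$ of finite type. Then $D$ is of type $E$, so it has at most $8$ vertices and at most $64-14=50$ neighbours. As $n>58$, some vertex $w'$ has distance $2$ from $D$, say through $w$. By maximality, $D\cup\{w\}$ contains a critical subquiver through $w$. The vertex $w'$ contradicts Lemma \ref{flux}(a).

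Suppose now that $b^*_{yv}\not\equiv b^*_{yv'}$ for some $y$. Modulo $2$, the radical of the form on $D_5$ is spanned by $v+v'$. So the form on $D_5\cup\{y\}$ is non-degenerate modulo $2$. This quiver has no critical subquiver $R$. Indeed, $\sum_ub^*_{wu}\delta_u$ would be zero for $w\notin R$, and even for $w\in R$ because $\delta$ is radical for the Tits form. Hence the quiver is of type $A_6$, $D_6$ or $E_6$. Type $A_6$ contains no $D_4$, type $D_6$ is degenerate modulo $2$, and $E_6$ has been excluded.

Thus $b^*_{yv}\equiv b^*_{yv'}$ for all $y$. An added arrow at $v$ or $v'$ would then lie on a $4$-cycle, so there is none.
\end{proof}

A \emph{$2$-component} is a connected component, with at least two vertices, of the graph whose edges are the $2$-cycles of $Q$.

\begin{lemma}\label{ball}
For each $2$-component $\Sigma$, some vertex has distance at least $3$ from $\Sigma$ in $Q$.
\end{lemma}

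\begin{proof}
{\bf (1)} \emph{Every vertex is within distance $3$ of an active vertex.} Otherwise there is an induced path $v_0,\dots,v_4$ with $v_0$ active and the other vertices neutral. Its edges are $2$-cycles. By \eqref{pos}, there are $p,q$ with $b_{pv_0}>0$ and $b_{v_0q}>0$. Mutate at $v_0$. By Proposition \ref{mut}, the entry $b_{pq}$ increases, and $b'_{pv_1},b'_{v_1q}>0$. Moreover, $v_1,\dots,v_4$ is still an induced path of $2$-cycles, with $v_2,v_3,v_4$ neutral. Continuing at $v_1,\dots,v_4$, we increase $b_{pq}$ five times. This is impossible, as $|b_{pq}|\leq2$ throughout.

{\bf (2)} \emph{We have $|\Sigma|\leq20$.} Suppose that $v_1,\dots,v_{19}$ is a path of $2$-cycles, and let $7\leq l\leq13$. Assume that there is a further arrow $v_l\to y$ which is not a loop. Since $2$-cycles can be oriented at will, we find a wild subquiver consisting of sources and sinks, as follows.
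\begin{itemize}
\item If $y=v_{l\pm1}$, take the double arrow and $v_l\to v_{l\mp1}$.
\item If $y=v_{l+h}$ with $2\leq h\leq4$, take the tree with centre $v_l$ and arms $(v_{l+1})$, $(y,v_{l+h+1},v_{l+h+2})$, $(v_{l-1},\dots,v_{l-4})$. The case $y=v_{l-h}$ is symmetric.
\item Otherwise take the arms $(y)$, $(v_{l+1},v_{l+2},v_{l+3})$, $(v_{l-1},\dots,v_{l-4})$.
\end{itemize}
Dually, no further arrow except a loop ends at $v_l$. So $v_7,\dots,v_{13}$ are neutral, and $v_{10}$ contradicts (1). A spanning tree of $\Sigma$ is Dynkin or Euclidean, so it contains a path with at least $|\Sigma|-2$ vertices. Hence $|\Sigma|\leq20$.

{\bf (3)} The spanning tree has two orientations consisting of sources and sinks. For each of them, consider the arrows leaving $\Sigma$ at a source, and separately those entering $\Sigma$ at a sink. This divides the arrows between $\Sigma$ and its complement into four classes.

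The tree together with one class is a free subquiver. In a Dynkin or Euclidean graph, at most four edges leave any connected subgraph. So the class reaches a set $Y$ of at most four vertices. The subquiver stays free if we attach, by one arrow each, the successors of $Y$ at distance $2$ from $\Sigma$. So there are at most four of these, and likewise at most four such predecessors. Altogether, at most $20+4\cdot12=68$ vertices are within distance $2$ of $\Sigma$.
\end{proof}

\section{Vertices on 2-cycles}\label{s5}

Our aim here is the following description.

\begin{prop}\label{key}
Every $2$-component consists of two vertices $v,v'$ with $a_{vv'}=a_{v'v}=1$. They can be named so that $v$ is active and has no loop, and either
\begin{enumerate}
\item[(a)] $\bb_{v'}=-\bb_v$ and $v'$ has no loop, or
\item[(b)] $v'$ is neutral and has at most one loop.
\end{enumerate}
\end{prop}

A double arrow, together with another non-loop arrow having the same source or the same target, is a wild free subquiver. Hence, if $a_{vv'}=2$ and $a_{v'v}>0$, then $\{v,v'\}$ is a whole $2$-component. We call it \emph{exceptional}. All other $2$-cycles have $a_{vv'}=a_{v'v}=1$.

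For a set $\Sigma$ of vertices, let $H/\Sigma$ be obtained from $H$ by identifying $\Sigma$ and all its neighbours in $Q$ to one point. A \emph{tail} of $\Sigma$ is a triple $s,s',s''$ of distinct vertices outside $\Sigma$ such that:
\begin{itemize}
\item $s'$ and $s''$ are not adjacent to $\Sigma$ in $Q$, and $b_{ss''}=0$;
\item each of the pairs $ss'$ and $s's''$ is adjacent in $Q$, and those not adjacent in $H$ become cut edges when they are added to $H/\Sigma$.
\end{itemize}
By Proposition \ref{mut}(b),(c), a tail of $\Sigma$ remains a tail after mutation at a vertex of $\Sigma$.

Every $2$-component $\Sigma$ has a tail with $s$ adjacent to $\Sigma$. Indeed, make $H/\Sigma$ connected by adding a minimal set of $2$-cycles. By Lemma \ref{ball}, some vertex $s''$ then has distance $2$ from the identified point, and a shortest path to it gives the tail.

Given a tail, we use only completions in which $ss'$ and $s's''$ are edges. If $v\in\Sigma$ and $b_{sv}\neq0$, then the edges $vs$, $ss'$ and $s's''$ are single, by Lemma \ref{flux}(a).

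\begin{lemma}\label{near}
Let $s,s',s''$ be a tail of a set $\Sigma$. Let $v,v'\in\Sigma$ be distinct, with $a_{vv'}=a_{v'v}=1$ and $b_{sv}\neq0$. Then $v$ has no loop, $\bb_{v'}\in\{0,-\bb_v\}$, and no other vertex of $\Sigma$ is joined to $v$ by a $2$-cycle.
\end{lemma}

\begin{proof}
In $\mu_v\La$ we have $\bb'_v=-\bb_v$ and $\bb'_{v'}=\bb_{v'}+r_{v'}\bb_v$, where $r_{v'}>0$. So for at least one of $\La$ and $\mu_v\La$, the vertices $v,v',s,s',s''$ span a full subtree $D_5$ of a completion. Doubling $v$ makes this tree wild. By Lemma \ref{flux}(b) and Proposition \ref{mut}(d), there is no loop at $v$. Hence $r_{v'}=1$.

By Lemma \ref{twin}, the columns of $v$ and $v'$ are congruent modulo $2$ in that algebra. In the other algebra the column of $v'$ is therefore even, and so zero by Lemma \ref{even}. Thus $\bb_{v'}\in\{0,-\bb_v\}$, and $\mu_v$ interchanges the two cases.

Suppose that $v''\in\Sigma$ is also joined to $v$ by a $2$-cycle. The same conclusions apply to $v''$, and both $2$-cycles survive in $\mu_v\La$. So we may assume that $\bb_{v'}=-\bb_v$. If also $\bb_{v''}=-\bb_v$, then $s,v,v',v'',s'$ span $\wt D_4$, and $s''$ contradicts Lemma \ref{flux}(a). If $v''$ is neutral, choose the completion so that it contains an added arrow between $v$ and $v''$. This contradicts Lemma \ref{twin}.
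\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\Sigma$ be a $2$-component, and take a tail with $s$ adjacent to $\Sigma$. No $2$-cycle joins $s$ to $\Sigma$.

{\bf (1)} \emph{If $\Sigma$ is not exceptional, then it is a pair as in \textup{(a)}, or a star with neutral centre whose leaves are active, have no loops, and are pairwise joined by single arrows.}

Choose $v\in\Sigma$ with $b_{sv}\neq0$. By Lemma \ref{near}, it has a unique partner $z$ on a $2$-cycle. If $\bb_z=-\bb_v$, the lemma applies to $z$ too, and we obtain (a). So let $z$ be neutral, and let $y\neq v$ be another partner of $z$. Then $y$ and $v$ are joined by at most one arrow. In $\mu_v\La$ we have $b'_{sz}=b_{sv}$ and $b'_{yz}=b_{yv}$.

If $b_{yv}=0$, both $2$-cycles at $z$ survive in $\mu_v\La$, contrary to Lemma \ref{near}. So $|b_{yv}|=1$.

Suppose that $b_{sy}=0$. If $s,v,y$ form a directed path, then $s,z,y$ span a non-oriented triangle in $H'$. Otherwise $s,z,y,v$ span a non-oriented square in $H'$. In both cases $s'$ contradicts Lemma \ref{flux}(a). Hence $b_{sy}\neq0$, and everything said about $v$ also holds for $y$. This proves (1).

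{\bf (2)} \emph{There is no exceptional component.}

Let $\Sigma=\{v,v'\}$ with $a_{vv'}=2$. There is no arrow $v\to s$ or $s\to v'$. If only one of the arrows $s\to v$ and $v'\to s$ existed, it would form a wild free subquiver with the double arrow. So both exist, and then $a_{v'v}=1$. Thus every exceptional component has $|b_{vv'}|=1$.

We claim that $b_{ss'}\neq0$. Otherwise $s$ and $s'$ lie in a $2$-component described in (1). Since $b_{sv}\neq0=b_{s'v}$, it is a star with centre $s'$. Then $s$ and $s''$ are leaves, contrary to $b_{ss''}=0$.

So $s$ is a source or a sink in one of the paths $v,s,s',s''$ and $v',s,s',s''$. Doubling $s$ there gives a wild quiver, so $s$ has no loop by Lemma \ref{flux}(b).

Now mutate at $s$. We have $r_{v'}=1$ and $r_v=0$. Hence $b'_{vv'}=0$, and an arrow $v'\to v$ survives. So $v,v'$ are active vertices on a $2$-cycle which is not exceptional, and (1) gives $\bb'_v+\bb'_{v'}=0$. But Proposition \ref{mut}(b) gives $b'_{s'v}+b'_{s'v'}=b_{s's}\neq0$, a contradiction.

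{\bf (3)} \emph{A star has only one leaf.}

Let $z$ be the centre, and let $v\to y$ be two leaves. Mutate at $v$. Then $E_y=S_y$, and $E_z$ is uniserial with factors $S_z,S_v$. We have $b'_{zy}=b'_{yv}=1$ and $b'_{zv}=0$. By (2), $a'_{zy}=1$, so $\Ext^1(E_z,S_y)$ is one-dimensional. Its non-zero elements therefore come from $\Ext^1(S_z,S_y)$. Their middle term $E$ has top $S_z$ and socle $S_v\oplus S_y$.

Mutate again, at $y$. The simple modules at $z$ and $v$ now correspond to $E$ and $S_v[1]$. As $\Hom(S_v,E)\neq0$, there is an arrow $v\to z$. But the new entry $b_{zv}$ equals $1$. So $\{z,v\}$ is exceptional, contrary to (2).

{\bf (4)} It remains to count the loops at a neutral partner $z$ of $v$. In $\mu_v\La$ the pair is of type (a). The sequence $0\to S_v\to E_z\to S_z\to0$ gives
$$a_{zz}\leq\ext^1(E_z,S_z)\leq\ext^1(E_z,E_z)+\ext^2(E_z,S_v)=a'_{zz}+a'_{zv}=1.$$
This completes the proof.
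\end{proof}

\section{Proof of the main theorem}\label{s6}

If $Q$ is symmetric, every $1$-regular vertex lies in a block V1. So let $B\neq0$. By Lemma \ref{three}, condition $(*)$ holds.

{\bf (1)} \emph{An exchange matrix.} For a neutral vertex $z$, let $\pi z$ be its partner in Proposition \ref{key}. For active $v$, let $\pi v=v$. Put $\hat b_{uv}=b_{\pi u,\pi v}$. Put $\hat d_v=d_v$ for active $v$, and $\hat d_z=1$ for neutral $z$. The matrix
$$M(\La)=(\hat b_{uv}\hat d_v)$$
is skew-symmetrizable. It is connected, because the two ends of a $2$-cycle have equal or opposite non-zero columns in $\hat B=(\hat b_{uv})$.

We claim that for active $k$, the matrix $M(\mu_k\La)$ is the Fomin--Zelevinsky mutation of $M(\La)$ at $k$. If $u$ is not joined to $k$ by a $2$-cycle, then $r_u=d_k\max(b_{uk},0)$. So for such vertices Proposition \ref{mut}(b) is the Fomin--Zelevinsky rule. They stay active or neutral, and the neutral ones keep their partners by Proposition \ref{mut}(c). If $k$ has a partner $k'$, then $\bb'_{k'}=\bb_{k'}+\bb_k$. So $k'$ changes from neutral to opposite, or conversely, and its column in $\hat B$ is unchanged, as required. The numbers $\hat d_u$ are unchanged by Propositions \ref{mut}(d) and \ref{key}. This proves the claim.

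Mutation of $M(\La)$ at a neutral vertex $z$ is, up to relabelling, mutation at $\pi z$. So every matrix in the mutation class of $M(\La)$ comes from an iterated mutation of $\La$. This has two consequences. First, the class is finite, since $|\hat b_{uv}|\leq2$. Second, every matrix in the class has a strictly positive kernel vector. This follows from \eqref{pos}, after dividing $\dim P_{\pi z}$ equally between $z$ and $\pi z$. The second property depends only on the diagram of the matrix.

{\bf (2)} \emph{The orbifold.} We use the following theorem of Felikson, Shapiro and Tumarkin \cite[Theorem 5.13]{FST2}, \cite[Sections 3 and 4]{FST3}. A connected mutation-finite diagram with more than ten vertices is the diagram of an ideal triangulation $\tau$ of an oriented marked surface, possibly with boundary and orbifold points. Flips correspond to mutations, and the diagrams of all ideal triangulations of this orbifold lie in one mutation class.

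We recall the diagram of $\tau$. Draw each \emph{pending} arc as a loop around its orbifold point, and call the other arcs \emph{ordinary}. From now on, a \emph{triangle} is not self-folded unless we say so. Each triangle contributes an oriented $3$-cycle on its sides, with boundary segments omitted. The sum of these is a skew-symmetric matrix $B^\tau$, in which the inner arc of a self-folded triangle is given the row and column of the enclosing loop. Put $d^\tau_v=2$ for pending arcs and $d^\tau_v=1$ for ordinary arcs. The diagram of $\tau$ is that of $(b^\tau_{uv}d^\tau_v)$.

Thus there is a $\tau$ with
\begin{equation}\label{diag}
\hat b_{uv}\sqrt{\hat d_u\hat d_v}=b^\tau_{uv}\sqrt{d^\tau_ud^\tau_v}\qquad\text{for all }u,v.
\end{equation}
Since $n\geq70$, it has more than four triangles.

{\bf (3)} \emph{The boundary is empty.} Take any triangulation of the orbifold. By (1), its matrix has a positive kernel vector $w$. Add the weight of each inner arc to that of its loop, and give the boundary segments weight $0$. To a corner with sides $a,b$ and opposite side $c$, assign the number $w_a+w_b-w_c$.

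The kernel equations say that consecutive corners at a marked point $p$ receive the same number $\kappa(p)$. This also holds across a loop which lies in just one triangle. So a side $a$ with ends $p,q$ satisfies $2w_a=\kappa(p)+\kappa(q)$. An arc with the same ends as a boundary segment would therefore have weight $0$.

If the boundary is non-empty, some triangulation contains such an arc, unless the orbifold is a polygon without punctures and orbifold points. A polygon has a triangulation whose quiver has a source. Both cases contradict positivity.

{\bf (4)} \emph{The quiver.} We first show that $\hat d=d^\tau$. Call a pair $u,v$ \emph{plain} if $|b^\tau_{uv}|=1$ and at least one of the two arcs is ordinary. By \eqref{diag}, a plain pair has $\hat d_u=\hat d_v=1$ if both arcs are ordinary, and $\{\hat d_u,\hat d_v\}=\{1,2\}$ otherwise. Two adjacent arcs which do not form a plain pair each form one with the third side of a common triangle. So the plain pairs connect all arcs. Some triangle borders two different triangles, which gives a plain pair of ordinary arcs. Hence $\hat d=d^\tau$ and $\hat B=B^\tau$. In particular, an active vertex has one loop if it is pending, and none otherwise.

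Next, let $v,v'$ be the ends of a $2$-cycle of $Q$. Their columns in $B^\tau$ are equal or opposite. Suppose that they are not the two arcs of a self-folded triangle, and replace inner arcs by their loops.

Assume that they lie in no common triangle. Let $y$ be another side of a triangle containing $v$. The second triangle at $y$ contains $v$ if $b^\tau_{yv}=0$, and contains $v'$ otherwise. The same holds with $v$ and $v'$ interchanged. So every triangle contains $v$ or $v'$, and there are at most four triangles, a contradiction.

Thus $v,v'$ lie in a common triangle. As $b^\tau_{vv'}=0$, they lie in two triangles which contribute opposite arrows, and their columns are opposite. We conclude that pairs of type (b) in Proposition \ref{key} are self-folded triangles, and pairs of type (a) are $2$-cycles formed by two triangles.

Form the triangulation quiver with a block III for each triangle, a block II for each self-folded triangle, and a block I for each pending arc. The quiver $Q$ consists of $H$, the loops and the $2$-cycles, all of which we have now located. A $2$-cycle formed by two blocks III is either present in $Q$ or deleted, as in (b). A self-folded triangle with a neutral vertex gives a block II, possibly without its loop, as in (a). A self-folded triangle with two active vertices gives (c). This proves the statement about $Q$ in (ii).

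{\bf (5)} \emph{The $1$-regular vertices.} A triangulation quiver is $2$-regular. So a $1$-regular vertex of $Q$ has lost arrows through (a), (b) or (c). It then lies in a block V1, V2 or $\mathrm{V2}'$, respectively.

Suppose that (c) doubles a vertex $v$. Its triangle has a side $s$ which lies in a second triangle, and by duality we may assume that $s\to v$. Then at least three arrows start at $s$, unless (b) deletes a $2$-cycle at $s$. In that case the third side of the second triangle is not doubled, as there are more than two triangles. So two arrows start at $s$ and one ends there. In neither case is $Q$ biregular. This proves (i).

{\bf (6)} \emph{A convenient triangulation} (compare \cite[Section 7]{GLS}). Let the orbifold have genus $g$, with $p$ punctures and $q$ orbifold points, so that $n=6g-6+3p+2q$. A triangulation is dual to a ribbon graph of genus $g$ with $p$ faces, $q$ leaves, and all other vertices trivalent. We want such a graph without loops, multiple edges, or faces of length at most $3$. The following moves preserve these properties.
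\begin{itemize}
\item Subdivide an edge and attach a leaf. This raises $q$.
\item Replace an edge and its two trivalent ends by a square face. This raises $p$.
\item In a graph with one face, subdivide three edges and join the three new vertices to a fourth, with the cyclic order which keeps one face. This raises $g$.
\end{itemize}
For $g\geq1$, start with the theta graph on the torus, and raise $g$, $p$, $q$ in this order. One move of the second or third kind removes the multiple edges, and so do two moves of the first kind. For $g=0$ and $p\geq6$, start with the cube. For $g=0$ and $p\leq5$ we have $q\geq31$. Take a tree if $p=1$, and a cycle with leaves if $p=2$. Otherwise take a planar trivalent graph with $p$ faces, and attach at least three leaves to each of its at most nine edges.

{\bf (7)} \emph{Tameness.} Let $\La_0$ be an iterated mutation of $\La$ corresponding to the triangulation from (6). By (4), its quiver is glued from blocks I and III. It has no $2$-cycles and no double arrows, and each $3$-cycle on three vertices is a block III.

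Let $y\to k\to z\to y$ be such a block, named so that $k$ is ordinary. In $\mu_k\La_0$ we have $b'_{yz}=0$, and $y,z$ are active. After the flip at $k$ they do not lie in two common triangles. So by (4) there is no arrow between them, that is,
$$\Ext^1(E_y,S_z)=0=\Ext^1(S_z,E_y).$$
Here $E_y$ is uniserial with factors $S_y,S_k$. Hence there is no uniserial module with factors $S_y,S_k,S_z$ or $S_z,S_y,S_k$. The paths $y\to k\to z$ and $z\to y\to k$ are the only paths of length $2$ with their endpoints, so they lie in $J^3$. The same argument for $\La_0^{\mathrm{op}}$ shows this for $k\to z\to y$. A loop $\varepsilon$ at a vertex $v$ satisfies $\varepsilon^2\in J^3$, because $d_v=2$ and there are no $2$-cycles.

It follows that the graded algebra $\bigoplus J^m/J^{m+1}$ of $\La_0$ is special biserial, hence tame. It is a degeneration of $\La_0$, so $\La_0$ is tame by Gei\ss's theorem \cite{Ge}. Derived equivalent self-injective algebras are stably equivalent \cite{Ri}, and stable equivalence preserves tameness \cite{Kr}. Therefore $\La$ is tame. \qed

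We finish with the example announced in the introduction.

\begin{expl}\label{ex}
Let $K=\mathbb C$, let $m\geq5$ be odd, and let $h\geq3$. Grade $S=K[[x,y]]$ by $\mathbb Z/h$, with $\deg x=1$ and $\deg y=-1$. For $0\leq l\leq m$ put
$$f_l=x+ly^{h-1}\quad(l\text{ even}),\qquad f_l=y+lx^{h-1}\quad(l\text{ odd}).$$
Then $\deg f_l=(-1)^l$, and $f=f_0\cdots f_m$ has degree $0$.

By \cite[Section 4]{BIKR}, the module $T=\bigoplus_{l=1}^mS/(f_0\cdots f_{l-1})$ is cluster tilting in the stable category of Cohen--Macaulay $S/(f)$-modules. The quiver of $\Gamma=\underline{\End}(T)$ is the double of $A_m$, with arrows given by the projections and by multiplication by the $f_l$. It has no loops, since $(f_{l-1},f_l)=(x,y)$.

In the graded stable category, $[2]$ is the degree shift by $\deg f$, and the Serre functor is the degree shift by $\deg f-\deg x-\deg y$. Both are the identity. The degree shifts of $T$ form a cluster tilting object there. By \cite[Section 2]{BIKR}, its endomorphism algebra $\La$ is symmetric, and $\Omega^4$ fixes all its non-projective indecomposable modules. The quiver of $\La$ has vertices $(l,j)$, for $1\leq l\leq m$ and $j\in\mathbb Z/h$, and arrows
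$$(l,j)\to(l+1,j),\qquad(l+1,j)\to(l,j+(-1)^l)\qquad(1\leq l<m).$$
It is biregular. The $1$-regular vertex $(1,j)$ has two distinct neighbours, $(2,j)$ and $(2,j+1)$, and no other $1$-regular vertex has the same two neighbours. So it lies in none of the blocks V1, V2, $\mathrm{V2}'$. For $mh\geq70$, the Main Theorem shows that $\La$ is strictly wild.

The algebra $\Gamma$ also has period four. It is then wild, since $\La$ is a Galois covering of it. However, the ungraded category has only finitely many cluster tilting objects \cite{BIKR}. So $\Gamma$ has finitely many bricks \cite{AIR,DIJ} and is not strictly wild. Thus the tameness statement in (ii) fails for arbitrarily large symmetric quivers.
\end{expl}

\begin{thebibliography}{99}
\bibitem{AIR} T. Adachi, O. Iyama, I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014).
\bibitem{BM} T. Bridgeland, A. Maciocia, \emph{Fourier--Mukai transforms for K3 and elliptic fibrations}, J. Algebraic Geom. 11 (2002).
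\bibitem{BRS} A. B. Buan, I. Reiten, A. I. Seven, \emph{Tame concealed algebras and cluster quivers of minimal infinite type}, J. Pure Appl. Algebra 211 (2007).
\bibitem{BIKR} I. Burban, O. Iyama, B. Keller, I. Reiten, \emph{Cluster tilting for one-dimensional hypersurface singularities}, Adv. Math. 217 (2008).
\bibitem{DIJ} L. Demonet, O. Iyama, G. Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. (2019).
\bibitem{Du} A. Dugas, \emph{Tilting mutation of weakly symmetric algebras and stable equivalence}, Algebr. Represent. Theory 17 (2014).
\bibitem{EHS} K. Erdmann, A. Hajduk, A. Skowyrski, \emph{Local structure of tame symmetric algebras of period four}, arXiv:2411.01235.
\bibitem{AGQT} K. Erdmann, A. Skowro\'nski, \emph{Algebras of generalized quaternion type}, Adv. Math. 349 (2019).
\bibitem{WSA} K. Erdmann, A. Skowro\'nski, \emph{Weighted surface algebras: general version}, J. Algebra 544 (2020).
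\bibitem{FST2} A. Felikson, M. Shapiro, P. Tumarkin, \emph{Cluster algebras of finite mutation type via unfoldings}, Int. Math. Res. Not. (2012).
\bibitem{FST3} A. Felikson, M. Shapiro, P. Tumarkin, \emph{Cluster algebras and triangulated orbifolds}, Adv. Math. 231 (2012).
\bibitem{FT} A. Felikson, P. Tumarkin, \emph{Cluster algebras of finite mutation type with coefficients}, J. Comb. Algebra 8 (2024).
\bibitem{Ge} C. Gei\ss, \emph{On degenerations of tame and wild algebras}, Arch. Math. 64 (1995).
\bibitem{GLS} C. Gei\ss, D. Labardini-Fragoso, J. Schr\"oer, \emph{The representation type of Jacobian algebras}, Adv. Math. 290 (2016).
\bibitem{GSS} E. L. Green, N. Snashall, \O. Solberg, \emph{The Hochschild cohomology ring of a selfinjective algebra of finite representation type}, Proc. Amer. Math. Soc. 131 (2003).
\bibitem{HY} M. Haerizadeh, T. Yurikusa, \emph{Finite-dimensional Jacobian algebras: finiteness and tameness}, arXiv:2507.04570.
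\bibitem{King} A. D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. 45 (1994).
\bibitem{KY} S. Koenig, D. Yang, \emph{Silting objects, simple-minded collections, $t$-structures and co-$t$-structures for finite-dimensional algebras}, Doc. Math. 19 (2014).
\bibitem{Kr} H. Krause, \emph{Stable equivalence preserves representation type}, Comment. Math. Helv. 72 (1997).
\bibitem{Ri} J. Rickard, \emph{Derived categories and stable equivalence}, J. Pure Appl. Algebra 61 (1989).
\bibitem{Sch} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992).
\bibitem{Se} A. I. Seven, \emph{Quivers of finite mutation type and skew-symmetric matrices}, Linear Algebra Appl. 433 (2010).
\bibitem{SS} A. Skowro\'nski, A. Skowyrski, \emph{Generalized weighted surface algebras}, arXiv:2106.15218.
\bibitem{Sk} A. Skowyrski, \emph{Periodicity shadows I: a new approach to combinatorics of periodic algebras}, arXiv:2411.17381.
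\end{thebibliography}

\end{document}
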